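# All ideals of Kumjian–Pask algebras over arbitrary rings, and counterexamples to Exel's Effros–Hahn conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomforde's uniqueness and ideal theorems for $L_R(E)$ test a homomorphism on the elements $rv$ with $r\in R$. They need a grading or a condition on cycles. We remove these hypotheses by replacing $r$ with a polynomial in the shift operators. This classifies all ideals of higher-rank graph algebras over any unital ring. We then determine all prime ideals and characterise the ascending chain condition on ideals. Over any commutative ring, we determine the primitive ideals for all countable graphs and all finite higher-rank graphs without sources. Finally, we show that Exel's Effros–Hahn conjecture is false over every nonzero commutative ring.

## 1. Introduction

### Previous results

Tomforde [T] proved the Graded and Cuntz–Krieger Uniqueness Theorems for Leavitt path algebras over a commutative ring $R$. For row-finite graphs, he matched the graded basic ideals with the hereditary saturated sets of vertices. His results were extended to non-row-finite graphs [L] and to Kumjian–Pask algebras $\mathrm{KP}_R(\Lambda)$ of $k$-graphs [ACHR, CFH, CP]. The strongest later results known to me are as follows.

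* **Uniqueness.** Injectivity can be tested on the algebra of the interior of the isotropy [CEP]. This does not describe a nonzero kernel.
* **All ideals.** Clark, Edie-Michell, an Huef and Sims [CEHS] treat *strongly aperiodic* row-finite $k$-graphs without sources. Rigby and van den Hove [RH] treat all graphs of *rank one*. They also give an abstract correspondence for Hausdorff ample groupoids, whose condition (D3) still quantifies over elements of the algebra. They suggest applying it beyond Leavitt path algebras.
* **Prime ideals and chain conditions.** For graphs over fields, see [Ra, ABCR]. Over commutative rings, [RH] gives necessary conditions for primeness. Nguyen [N] finds all primes for finite strongly aperiodic $k$-graphs without sources and for their split pullbacks.
* **Primitive ideals.** For those $k$-graphs, [N] finds the primitive ideals induced from simple isotropy modules, and the whole primitive spectrum for special coefficient rings. It also shows that $L_R(1,2)$ is primitive when $R$ is a Goldman domain.
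* **Exel's conjecture.** It states that every primitive ideal of an ample groupoid algebra is the annihilator of a module induced from a simple module of an isotropy group. Steinberg [S] proved it when the isotropy group rings are left max rings. It also holds for ultragraph algebras over fields [DGN].

For the corresponding $C^*$-algebraic theory, see [SW, BCS, CN].

### Notation

Throughout, $\Lambda$ is a nonempty, countable, finitely aligned $k$-graph. The case $k=1$ covers all countable directed graphs. A path $\lambda$ starts at $r(\lambda)$ and ends at $s(\lambda)$.

The ring $R$ is nonzero and unital, and need not be commutative. Put
$$A=\mathrm{KP}_R(\Lambda)=R\otimes_{\mathbb Z}\mathrm{KP}_{\mathbb Z}(\Lambda),\qquad R[t]=R[t_1,\dots,t_k],\qquad S=R[t_1^{\pm1},\dots,t_k^{\pm1}].$$
Ideals are two-sided.

Let $X$ be the boundary path space. A point $x\in X$ has a degree $d(x)\in(\mathbb N\cup\{\infty\})^k$. For $n\le d(x)$ it has a vertex $x(n)$ and a shift $\sigma^nx$. The cylinder $Z(\lambda)$ consists of the boundary paths beginning with $\lambda$. Two points lie in the same *orbit* if they have a common shift. The isotropy group of $x$ is
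$$\Gamma_x=\{m-n:\sigma^mx=\sigma^nx\}\le\mathbb Z^k.$$

For $p=\sum a_nt^n\in R[t]$, the **$x$-blocks** of $p$ are the polynomials
$$p_{y,x}=\sum_{n\le d(x),\ \sigma^nx=y}a_nt^n\qquad(y\in X).$$
Let $R[t]_x$ be the polynomial ring in those $t_i$ with $d(x)_i=\infty$. It equals $R[t]$ when $\Lambda$ is row-finite without sources.

### New results

Suppose first that $\Lambda$ is row-finite and locally convex. This includes every row-finite directed graph. For a vertex $v$ and $p=\sum a_nt^n$, put
$$p(t)s_v=\sum_n a_n\sum_{\lambda\in v\Lambda^n}s_\lambda^*\ \in A.$$
Constant polynomials give Tomforde's elements $rv$.

Let $P=(P_v)_{v\in\Lambda^0}$ be a family of ideals of $R[t]$. Write $P(x)$ for the ideal of $S$ generated by $\bigcup_{n\le d(x)}\big(P_{x(n)}\cap R[t]_x\big)$. We call $P$

* **hereditary** if $P_{r(\lambda)}\subseteq P_{s(\lambda)}$ for all $\lambda$;
* **saturated** if, for all $v$ and $p$, we have $p\in P_v$ exactly when, for every $x\in Z(v)$, all $x$-blocks of $p$ lie in $P(x)$.

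**Theorem A.** *Let $\Lambda$ be row-finite and locally convex. The map*
$$I\longmapsto P^I,\qquad P^I_v=\{p\in R[t]:p(t)s_v\in I\},$$
*is a lattice isomorphism from all ideals of $A$ onto the hereditary saturated families. Every ideal is generated by the elements $p(t)s_v$ that it contains. In particular, a ring homomorphism defined on $A$ is injective if and only if it kills no nonzero element $p(t)s_v$.*

Theorem 3.1 gives a version for all finitely aligned $\Lambda$. Proposition 3.2 restates the axioms using only finite paths when there are no sources.

Now let $\Lambda$ be finitely aligned. For an orbit closure $Y\subseteq X$, let $Y^\circ$ be the set of *generic* points, meaning the points of $Y$ whose orbits are dense in $Y$. Put $\operatorname{Per}Y=\bigcap_{x\in Y^\circ}\Gamma_x$.

**Theorem B.**

1. *$A$ has the ascending chain condition (ACC) on ideals if and only if both the ideals of $R$ and the open invariant subsets of $X$ do.*
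2. *The prime ideals of $A$ correspond bijectively to the pairs $(Y,\mathfrak p)$, where $Y$ is an orbit closure and $\mathfrak p$ is a prime ideal of $R[\operatorname{Per}Y]$. The corresponding ideal $Q(Y,\mathfrak p)$ is given by (4.1).*

Call $Y$ **branching** if there are distinct loops $\alpha,\beta$ at one vertex, with $d(\alpha)=d(\beta)\ge(1,\dots,1)$, all of whose infinite concatenations lie in $Y^\circ$.

**Theorem C.** *Let $R$ be commutative, let $Q=Q(Y,\mathfrak p)$ be prime, and put $D=R[\operatorname{Per}Y]/\mathfrak p$ and $F=\operatorname{Frac}D$.*

1. *If $D$ is a field, then $Q$ is primitive. If $Q$ is primitive, then $F$ is a countably generated $D$-module.*
2. *If $Y$ is branching, then $Q$ is primitive if and only if $F$ is a countably generated $D$-module.*
3. *Suppose that $k=1$, or that $\Lambda$ is row-finite with finitely many vertices and no sources. If $Y$ is not branching, then $Q$ is primitive if and only if $D$ is a field.*

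For other $k$-graphs and general $R$, I do not determine the non-branching case.

**Theorem D.** *For every nonzero commutative ring $R$, Exel's conjecture fails over $R$ for a second countable Hausdorff ample groupoid with compact unit space. Over $\mathbb Z$ it fails for $L_{\mathbb Z}(1,2)$. Over every countable field it fails for a finite $2$-graph.*

## 2. Matrix entries

The boundary path groupoid is
$$G=\{(y,m-n,x):\sigma^my=\sigma^nx\}.$$
The arrow $(y,g,x)$ has source $x$, range $y$ and degree $g$. This groupoid is second countable, Hausdorff and ample, and its degree map is locally constant.

By [CP], $A$ is the convolution algebra of locally constant, compactly supported functions $G\to R$. Here $s_\lambda$ is the indicator function of $\{(\lambda x,d(\lambda),x):x\in Z(s(\lambda))\}$, and $s_\lambda^*$ is that of the inverse set. For noncommutative $R$, tensor the statement for $\mathbb Z$ with $R$.

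Below, *bisection* means a compact open bisection of constant degree. Cylinders form a neighbourhood base at every point of degree $(\infty,\dots,\infty)$. They do so at every point when $\Lambda$ is row-finite and locally convex.

For $f\in A$, define its *entry* in row $y$ and column $x$ by
$$f[y,x]=\sum_g f(y,g,x)\,t^{-g}\in S.$$
Each row and each column has finitely many nonzero entries, and
$$(fh)[z,x]=\sum_y f[z,y]\,h[y,x].$$
If $(y,g,x)\in G$, then $t^gf[y,x]\in R[\Gamma_x]$. A given $f$ has only finitely many distinct entries, because it is a finite linear combination of indicator functions of bisections.

For an ideal $I$, put
$$E_x(I)=\{f[x,x]:f\in I\},\qquad J_x(I)=E_x(I)S.$$
Conversely, a family $J=(J_x)$ of ideals of $S$ that is constant on orbits defines an ideal
$$I(J)=\{f\in A:f[y,x]\in J_x\text{ for all }x,y\}.$$

If $\Gamma\le\mathbb Z^k$ and $\mathfrak a$ is an ideal of $R[\Gamma]$, then $\mathfrak aS=\bigoplus_g t^g\mathfrak a$, where $g$ runs over coset representatives. In particular, $\mathfrak aS\cap R[\Gamma]=\mathfrak a$.

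That an ideal is determined by its isotropy fibres is known for commutative $R$ [S, RH]. We prove the form that we need.

**Lemma 2.1.** *Let $I,I'$ be ideals of $A$.*

(a) *$E_x(I)$ is an ideal of $R[\Gamma_x]$ and is constant on orbits. If $f\in I$, then $f[y,x]\in J_x(I)$ for all $x,y$.*

(b) *If all entries in column $x$ of $f\in A$ lie in $J_x(I)$, then $f1_U\in I$ for some compact open $U\ni x$.*

(c) *$I=I(J(I))$. Hence $I\subseteq I'$ if and only if $J_x(I)\subseteq J_x(I')$ for all $x$.*

(d) *$J_x(II')=J_x(I)J_x(I')$.*

(e) *For $q\in S$, the set $\{x:q\in J_x(I)\}$ is open and invariant.*

*Proof.* (a) Since $A$ has local units of the form $1_U$, the ideal $I$ is an $R$-bimodule. If a bisection $B$ contains $(z,g,y)$, then
$$(1_Bf)[z,x]=t^{-g}f[y,x],\qquad (1_Bf1_{B^{-1}})[z,z]=f[y,y].$$
All the assertions follow.

(b) Suppose $f[y,x]\neq0$, and choose $(y,g,x)\in G$. Then $t^gf[y,x]$ lies in $J_x(I)\cap R[\Gamma_x]=E_x(I)$, so it equals $h[x,x]$ for some $h\in I$. For a sufficiently small bisection $B\ni(y,g,x)$, the only nonzero entry of $1_Bh$ in column $x$ is $f[y,x]$, in row $y$.

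Summing over $y$ gives $f'\in I$ with the same column $x$ as $f$. The compact set $s(\operatorname{supp}(f-f'))$ misses $x$. Choose $U\ni x$ disjoint from it.

(c) One inclusion is (a). For the other, apply (b) and partition the compact set $s(\operatorname{supp}f)$ into finitely many sufficiently small compact open sets.

(d) Matrix multiplication gives $\subseteq$. For $f\in I$, $h\in I'$ and a sufficiently small compact open $V\ni x$, we have $(f1_Vh)[x,x]=f[x,x]h[x,x]$. This gives $\supseteq$.

(e) Invariance follows from (a). For openness at $x$, it suffices to treat $q=f[x,x]$ with $f\in I$. After replacing $f$ by a suitable $1_Vf$, all other entries in column $x$ vanish. The column sum $\sum_yf[y,x']$ lies in $J_{x'}(I)$. It is locally constant in $x'$, as one checks on bisections. So it equals $q$ near $x$. ∎

For an open invariant set $W$, let $I_W$ be the ideal of functions supported over $W$. Then $J_x(I_W)$ is $S$ on $W$ and $0$ elsewhere.

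**Lemma 2.2.** *If $q\in R[\Gamma_x]$, there are $a\in\mathbb N^k$ and $n\le d(x)$ such that $p=t^aq$ lies in $R[t]_x$ and consists of a single $\sigma^nx$-block.*

*Proof.* Elements of $\Gamma_x$ vanish in the coordinates where $d(x)$ is finite. So we can choose $a$ with $p\in R[t]_x$.

If $m,m'$ are exponents of $p$, then $\sigma^bx=\sigma^{b'}x$ for some $b,b'$ with $b-b'=m-m'$. For $b\le n\le d(x)$, applying $\sigma^{n+m-b}$ gives $\sigma^{n+m}x=\sigma^{n+m'}x$. Take $n$ to be the coordinatewise maximum of the finitely many $b$ that arise. ∎

## 3. The ideal lattice

Let $\deg p$ be the coordinatewise maximum of the exponents of $p=\sum a_nt^n$, with $\deg0=0$. The set $X_p=\{x:d(x)\ge\deg p\}$ is open. For compact open $U\subseteq X_p$, put
$$p(t)1_U=\sum_n a_n1_{\{(\sigma^nx,-n,x)\,:\,x\in U\}}\in A.$$
Its entries in a column $x\in U$ are exactly the $x$-blocks of $p$. Its other columns vanish.

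**Theorem 3.1.** *For every finitely aligned $\Lambda$, the map $I\mapsto(J_x(I))$ is a lattice isomorphism onto the families $(J_x)$ of ideals of $S$ such that:*

1. *$J_x$ is constant on orbits;*
2. *$J_x$ is generated by $J_x\cap R[\Gamma_x]$;*
3. *for every $p\in R[t]$, the set $O_p=\{x\in X_p:\text{all }x\text{-blocks of }p\text{ lie in }J_x\}$ is open.*

*Every ideal is generated by the elements $p(t)1_U$ that it contains.*

*Proof.* By Lemma 2.1, the map is an order embedding and its values satisfy (1) and (2). Suppose $x\in O_p$. Lemma 2.1(b) gives a compact open $U$ with $x\in U\subseteq X_p$ and $p(t)1_U\in I$. Then $U\subseteq O_p$ by Lemma 2.1(a), which proves (3).

Conversely, let $J$ satisfy (1)–(3). Let $I'$ be generated by the elements $p(t)1_U$ that lie in $I(J)$. Given $q\in J_x\cap R[\Gamma_x]$, take $p$ and $n$ from Lemma 2.2. Then $\sigma^nx\in O_p$, so $\sigma^nx$ has a compact open neighbourhood $U\subseteq O_p$. The element $p(t)1_U$ lies in $I'$ and has $p$ as an entry in column $\sigma^nx$. Hence $q\in J_x(I')$. By (2),
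$$J_x\subseteq J_x(I')\subseteq J_x(I(J))\subseteq J_x.$$
This proves surjectivity and shows that $I'=I(J)$. ∎

**Proof of Theorem A.** By row-finiteness, $t^nf=\sum_{\lambda\in\Lambda^n}s_\lambda^*f$ is a finite sum for each $f\in A$. By unique factorisation, this makes $A$ a left $R[t]$-module. Every ideal $I$ is a submodule and an $R$-bimodule, so $P^I_v$ is an ideal of $R[t]$. Also,
$$t^{d(\lambda)}\big(p(t)s_{r(\lambda)}\,s_\lambda\big)=p(t)s_{s(\lambda)},\tag{3.1}$$
so $P^I$ is hereditary.

The entries of $p(t)s_v$ in a column $x\in Z(v)$ are the $x$-blocks of $p$, and its other columns vanish. By Lemma 2.1,
$$p\in P_v^I\iff\text{for every }x\in Z(v),\text{ all }x\text{-blocks of }p\text{ lie in }J_x(I).\tag{3.2}$$

We claim that
$$J_x(I)=P^I(x).\tag{3.3}$$
A polynomial in $P^I_{x(n)}\cap R[t]_x$ is the sum of its $\sigma^nx$-blocks. It therefore lies in $J_x(I)$ by (3.2).

Conversely, let $q\in E_x(I)$, and take $p=t^aq$ and $n$ from Lemma 2.2. Lemma 2.1(b) gives an initial segment $\lambda$ of $\sigma^nx$ with $p(t)s_{x(n)}1_{Z(\lambda)}\in I$. Multiply on the right by $s_\lambda$ and use (3.1). This gives $p\in P^I_{s(\lambda)}$, so $q\in P^I(x)$. This proves (3.3).

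By (3.2) and (3.3), $P^I$ is saturated. By (3.3) and Lemma 2.1(c), the map $I\mapsto P^I$ is an order embedding. The ideal generated by the elements $p(t)s_v\in I$ has the same family as $I$, so it equals $I$.

Finally, let $P$ be hereditary and saturated. Heredity makes $J_x=P(x)$ constant on orbits, so $I(J)$ is an ideal. Saturation says that $p\in P_v$ if and only if $p(t)s_v\in I(J)$. Thus $P=P^{I(J)}$. ∎

For paths $\lambda,\mu$ with $d(\lambda)\ge d(\mu)+\deg p$, let $p^{\lambda,\mu}$ be the part of $p$ indexed by the positions where $\mu$ occurs in $\lambda$:
$$p^{\lambda,\mu}=\sum_{n:\ \lambda(n,\,n+d(\mu))=\mu}a_nt^n.$$

**Proposition 3.2.** *Let $\Lambda$ be row-finite without sources. A family $P$ of ideals is hereditary and saturated if and only if the following hold for all $v,p,i$.*

* (F1) *$t_ip\in P_v$ if and only if $p\in P_{s(e)}$ for every $e\in v\Lambda^{e_i}$.*
* (F2) *$p\in P_v$ if and only if, for every $l\in\mathbb N^k$, there is $N\ge l+\deg p$ such that $p^{\lambda,\mu}\in P_{s(\lambda)}$ for all $\lambda\in v\Lambda^N$ and $\mu\in\Lambda^l$.*

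*Proof.* We have $t_ip(t)s_v=\sum_{e\in v\Lambda^{e_i}}p(t)s_{s(e)}s_e^*$, and right multiplication by $s_e$ isolates $p(t)s_{s(e)}$. So every $P^I$ satisfies (F1). By Theorem A, it remains to show that (F1) implies heredity and makes (F2) equivalent to saturation.

Heredity follows because $p\in P_v$ implies $t_ip\in P_v$. Moreover, $t^mq\in P_{x(n)}$ implies $q\in P_{x(n+m)}$. Hence $P(x)\cap R[t]=\bigcup_nP_{x(n)}$.

Fix $x\in Z(v)$ and put $\lambda=x(0,N)$. The polynomials $p^{\lambda,\mu}$ with $\mu\in\Lambda^l$ depend only on $x(0,l+\deg p)$. They are sums of $x$-blocks, and for large $l$ the nonzero ones are exactly the nonzero $x$-blocks. So the right side of (F2) implies that all $x$-blocks lie in $P(x)$.

Conversely, suppose that the block condition holds for every $x\in Z(v)$, and fix $l$. Each $x$ then admits an $N$ that works for $\lambda=x(0,N)$. Compactness of $Z(v)$ and heredity give one $N$ for all $x$. ∎

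**Remark 3.3 (Tomforde's theorems).** Let $k=1$ and $I\ne0$. If $I$ is graded, some $J_x(I)$ contains a nonzero $r\in R$. The same holds under Condition (L), because points with $\Gamma_x=0$ are then dense and $\{x:J_x(I)\neq0\}$ is open. In either case $r1_U\in I$ for some nonempty $U$. This set contains a cylinder $Z(\lambda)$, so $rs_{s(\lambda)}\in I$. These are the two uniqueness theorems. For row-finite graphs, the graded basic ideals are those for which every $J_x$ is $0$ or $S$.

**Example 3.4.** Take a $2$-graph with vertices $v,u$. Each vertex $w$ has commuting loops $b_w,c_w$ of degrees $(1,0),(0,1)$. There are also edges $e,f\in v\Lambda u$ of these respective degrees, with $c_ve=ec_u$ and $b_vf=fb_u$.

Let $x$ and $y$ be the infinite paths that stay at $v$ and at $u$. The remaining points are $b_v^ney$ and $c_v^nfy$, and both sequences converge to $x$. All points except $x$ are isolated. There are two orbits, and every isotropy group is $\mathbb Z^2$.

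For large $n$, the blocks of $p$ at $b_v^ney$ are its homogeneous components in $t_1$. Its blocks at $c_v^nfy$ are its homogeneous components in $t_2$. So the ideals of $A$ correspond to the pairs $(J_x,J_y)$ of ideals of $S$ such that $J_y$ contains both kinds of components of every element of $J_x$.

## 4. Chain conditions and prime ideals

**Proof of Theorem B(1).** The conditions are necessary, as one sees from the ideals $I_W$ and the ideals of functions with values in a given ideal of $R$.

Assume both conditions. The proof of Hilbert's basis theorem applies to two-sided ideals, so $S$ has ACC. Let $I_1\subseteq I_2\subseteq\cdots$ have union $I$. Then $J_x(I)=\bigcup_nJ_x(I_n)$. Call a closed invariant set $Y$ *good* if there is an $n$ with $J_x(I_n)=J_x(I)$ for all $x\in Y$. By Lemma 2.1(c), we must show that $X$ is good.

Otherwise, choose a minimal closed invariant set $Y$ that is not good. Choose $x\in Y$ with $J_x(I)$ maximal among the ideals $J_y(I)$, $y\in Y$. Choose $n$ with $J_x(I_n)=J_x(I)$. Since this ideal is finitely generated, Lemma 2.1(e) shows that
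$$W=\{y:J_x(I)\subseteq J_y(I_n)\}$$
is an open invariant neighbourhood of $x$. For $y\in Y\cap W$, maximality forces $J_y(I_n)=J_y(I)$. The set $Y\setminus W$ is good by minimality. Hence $Y$ is good, a contradiction. ∎

In particular, $A$ has ACC on ideals if $R$ is Noetherian and $\Lambda$ is row-finite and locally convex with finitely many vertices. Indeed, an open invariant set $W$ is then determined by $\{v:Z(v)\subseteq W\}$.

The next lemma is a standard Baire category argument; compare [SW, CN].

**Lemma 4.1.** *Let $Y\subseteq X$ be nonempty, closed and invariant. Then $Y$ is an orbit closure if and only if any two of its nonempty relatively open invariant subsets meet. In that case:*

(a) *There is $z\in Y^\circ$ with $\Gamma_z=\operatorname{Per}Y$.*

(b) *Given $q\in R[\operatorname{Per}Y]$ and a compact $K\subseteq Y^\circ$, there are a compact open $U\supseteq K$ and $f\in A$ such that $f[x,x]=q$ for $x\in U\cap Y$, and all other entries of $f$ over $Y$ vanish.*

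We call such an $f$ a *local copy of $q$ near $K$*.

*Proof.* An orbit closure clearly has the intersection property. Conversely, that property makes every nonempty relatively open invariant set dense in $Y$. Take a countable base of nonempty open subsets of $Y$ and intersect the invariant sets that they generate. By Baire's theorem, $Y^\circ$ is a dense $G_\delta$ in $Y$.

Take a countable base of bisections $B$. The set of points of $Y\cap s(B)$ fixed by $B$ is closed, so its boundary in $Y$ is nowhere dense. Choose $z\in Y^\circ$ outside all these boundaries.

Let $W_g$ be the set of points of $Y$ lying in the source of a degree-$g$ bisection $B$ that fixes $Y\cap s(B)$ pointwise. This set is open in $Y$. It is invariant, as one sees by conjugating with bisections. If $g\in\Gamma_z$, then $z\in W_g$ by the choice of $z$, and hence $Y^\circ\subseteq W_g$. This proves (a).

For (b), write $q=\sum a_gt^g$ and let $x\in K$. Choose bisections $B_g$ of degree $-g$, with a common source containing $x$, that fix the points of $Y$ in that source. Then $\sum a_g1_{B_g}$ works near $x$. Cover $K$ by finitely many disjoint compact open subsets of such sources, restrict the corresponding functions to them, and add. ∎

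For an ideal $\mathfrak a$ of $R[\operatorname{Per}Y]$, define the ideal
$$Q(Y,\mathfrak a)=\{f\in A:f[y,x]\in\mathfrak aS\text{ for all }x,y\in Y\}.\tag{4.1}$$
Its fibre $J_x$ is $S$ off $Y$ and is contained in $\mathfrak aS$ on $Y$. By Lemma 4.1(b), it equals $\mathfrak aS$ on $Y^\circ$.

Fix $z$ as in Lemma 4.1(a). Lemma 2.1(e) gives $J_x(I)\subseteq J_z(I)$ for every ideal $I$ and every $x\in Y$. Therefore
$$I\subseteq Q(Y,\mathfrak a)\iff E_z(I)\subseteq\mathfrak a.\tag{4.2}$$

**Proof of Theorem B(2).** Let $\mathfrak p$ be prime. If $II'\subseteq Q(Y,\mathfrak p)$, then $E_z(I)E_z(I')\subseteq\mathfrak p$ by Lemma 2.1(d). So (4.2) shows that $Q(Y,\mathfrak p)$ is prime. Its fibres determine $Y$ and $\mathfrak p$.

Conversely, let $\mathfrak P$ be a prime ideal of $A$, and put $Y=\{x:1\notin J_x(\mathfrak P)\}$. This set is nonempty, closed and invariant. For open invariant sets, $I_WI_{W'}=I_{W\cap W'}$, and $I_W\subseteq\mathfrak P$ exactly when $W\cap Y=\emptyset$. By primeness and Lemma 4.1, $Y$ is an orbit closure.

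Choose $z$ as in Lemma 4.1(a) and put $\mathfrak p=E_z(\mathfrak P)$. This is a proper ideal of $R[\operatorname{Per}Y]$, and $\mathfrak P\subseteq Q(Y,\mathfrak p)$ by (4.2).

Let $f\in Q(Y,\mathfrak p)$. Its finitely many distinct entries over $Y$ lie in $J_z(\mathfrak P)$. By Lemma 2.1(e), they lie in $J_x(\mathfrak P)$ for all $x$ in some open invariant $W\ni z$. Define $J'_x=J_x(\mathfrak P)$ on $W$ and $J'_x=S$ elsewhere. Then $f\in I(J')$, and $I(J')I_W\subseteq\mathfrak P$ by Lemma 2.1(c),(d). Since $I_W\not\subseteq\mathfrak P$, we get $f\in\mathfrak P$. Thus $\mathfrak P=Q(Y,\mathfrak p)$.

Finally, if $\mathfrak{ab}\subseteq\mathfrak p$, then $Q(Y,\mathfrak a)Q(Y,\mathfrak b)\subseteq\mathfrak P$. One factor lies in $\mathfrak P$. Taking fibres at $z$ gives $\mathfrak a\subseteq\mathfrak p$ or $\mathfrak b\subseteq\mathfrak p$. So $\mathfrak p$ is prime. ∎

## 5. Primitive ideals

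In this section $R$ is commutative, and $Q,D,F$ are as in Theorem C. We use two constructions of Steinberg, recalled in [S, §2].

*Induction.* If $V$ is a simple module over the isotropy group ring at $x$, then $\operatorname{Ind}_xV$ is simple. Choose an arrow $\gamma_y:x\to y$ for each $y$ in the orbit of $x$. An element $f$ annihilates $\operatorname{Ind}_xV$ exactly when
$$\sum_{\gamma:y\to y'}f(\gamma)\,\gamma_{y'}^{-1}\gamma\gamma_y\in\operatorname{Ann}V\quad\text{for all }y,y'\text{ in that orbit}.\tag{5.1}$$
This holds for every ample groupoid.

*Stalks.* Let $M=AM$ be a module. Its stalk $M_x$ is the quotient of $M$ by the elements killed by $1_U$ for some compact open $U\ni x$. Write $\xi_x$ for the image of $\xi$. Arrows act by isomorphisms between stalks, and
$$(f\xi)_y=\sum_{r(\gamma)=y}f(\gamma)\,\gamma\xi_{s(\gamma)}.\tag{5.2}$$
The support $\{x:\xi_x\ne0\}$ is compact, and it is empty only when $\xi=0$.

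**Lemma 5.1.** *Let $M$ be simple with annihilator $Q$. Then $M_x=0$ for $x\notin Y^\circ$. For $x\in Y^\circ$, the isotropy action makes $M_x$ an $F$-vector space, and arrows act linearly. For nonzero $\xi\in M$ and nonzero $\delta\in D$, there is a compact $C\subseteq G$ such that*
$$\xi_y\in\delta\sum_{\gamma\in C,\ r(\gamma)=y}D\,\gamma\xi_{s(\gamma)}\qquad\text{for all }y\in Y^\circ.\tag{5.3}$$

*Proof.* By simplicity, $I\xi=M$ whenever $\xi\neq0$ and $I$ is an ideal not contained in $Q$.

If $x\notin Y$, then $1_U\in Q$ for small $U\ni x$, so $M_x=0$. If $x\in Y\setminus Y^\circ$, let $W$ be the complement of its orbit closure. Then $W$ meets $Y$, so $M=I_WM$, and (5.2) gives $M_x=0$.

For $x\in Y^\circ$ and $g\in\operatorname{Per}Y$, let $t^g$ act on $M_x$ by $(x,-g,x)$. These actions commute with all arrows. A local copy of $q$ near $x$ acts as multiplication by $q$ on the stalks over a neighbourhood of $x$, and as zero on all other stalks. Local copies of elements of $\mathfrak p$ lie in $Q$. So $M_x$ is a $D$-module.

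Let $q$ lift $\delta\ne0$. The elements $\eta\in M$ with $\delta\eta_y=0$ for all $y$ form a submodule. It is proper, since a local copy of $q$ near a generic point does not lie in $Q$. So it is zero. If $\delta\eta_x=0$, applying a local copy of $q$ shows that $\delta\eta_y=0$ throughout some compact open $U\ni x$. Then $1_U\eta=0$, so $\eta_x=0$. Thus $M_x$ is torsion-free.

Finally, $Q(Y,\mathfrak p+(q))\not\subseteq Q$, so $\xi=f\xi$ for some $f\in Q(Y,\mathfrak p+(q))$. In (5.2), group together the arrows that have the same source and whose degrees are congruent modulo $\operatorname{Per}Y$. Each group contributes $q'\gamma\xi_{s(\gamma)}$, with $q'\in\mathfrak p+(q)$ and $\gamma\in\operatorname{supp}f$. This proves (5.3) with $C=\operatorname{supp}f$.

In particular, each stalk is divisible. Being torsion-free, it is an $F$-vector space. ∎

**Proof of Theorem C(1).** Suppose $D$ is a field, and choose $z$ as in Lemma 4.1(a). Then $\operatorname{Ind}_zD$ is simple. Its annihilator is $Q$ by (5.1) and (4.2).

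Now let $M$ be simple with annihilator $Q$. Since $\Lambda$ is countable and $M$ is cyclic, $M$ is countably generated over $R$. A nonzero stalk is therefore countably generated over $D$. By Lemma 5.1, it has $F$ as a quotient. ∎

**Proof of Theorem C(2).** Necessity is part (1). For sufficiency, we construct a vector that is fixed by some element of each prime ideal strictly containing $Q$. This strategy goes back to Formanek [F]. A weighted path module that inverts a single scalar appears in [N].

Take successive products of the denominators of a countable generating set of $F$. This gives nonzero $\delta_1,\delta_2,\ldots\in D$ such that every nonzero ideal of $D$ contains some $\delta_n$.

Let $\Omega$ be an algebraic closure of $F$. Since $\Omega^\times$ is divisible, the map $R[\operatorname{Per}Y]\to D$ extends to a ring homomorphism $\chi:S\to\Omega$. The algebra $A$ acts on the space of all functions $Y\to\Omega$ by
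$$(f\xi)(y)=\sum_x\chi(f[y,x])\,\xi(x),$$
and $Q$ acts as zero.

Let $\alpha,\beta$ be branching loops at a vertex $v$. Their infinite concatenations form a compact set $K\subseteq Y^\circ$. For $n\geq1$, put
$$w_n=\beta^n\alpha,\qquad c_n=\big(\delta_n\,\chi(t^{d(w_n)})\big)^{-1}.$$
The cylinders $Z(w_n)$ are pairwise disjoint. So distinct infinite sequences of the $w_n$ give distinct points. Define
$$\xi(w_{i_1}\cdots w_{i_m}\,w_jw_{j+1}w_{j+2}\cdots)=\frac{c_{i_1}\cdots c_{i_m}}{c_1\cdots c_{j-1}},$$
and put $\xi=0$ at all other points. This is well defined, because moving $w_j$ into the prefix does not change the value.

The function $\xi$ is nonzero and supported in $K$. It satisfies $\xi(w_ny)=c_n\xi(y)$ for every $y\in Y\cap Z(v)$. Hence
$$s_v\xi=\xi,\qquad s_{w_n}^*\xi=\delta_n^{-1}\xi.$$

The cyclic module $A\xi$ has a simple quotient $M$, in which the image of $\xi$ is nonzero. So no element of $\operatorname{Ann}M$ fixes $\xi$. By Theorem B, $\operatorname{Ann}M=Q(Y',\mathfrak p')$. This ideal contains $Q$, so $Y'\subseteq Y$.

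If $Y'\neq Y$, then $Y'$ misses $K$. Choose a compact open $U\supseteq K$ disjoint from $Y'$. Then $1_U$ lies in $\operatorname{Ann}M$ and fixes $\xi$, a contradiction. So $Y'=Y$ and $\mathfrak p'\supseteq\mathfrak p$.

If $\mathfrak p'\ne\mathfrak p$, then some $q\in\mathfrak p'$ maps to some $\delta_n$. A local copy $f$ of $q$ near $K$ lies in $\operatorname{Ann}M$, and $fs_{w_n}^*\xi=\xi$. This is again a contradiction. Hence $\operatorname{Ann}M=Q$. ∎

For part (3), call $Y$ **thin** if both of the following hold:

* $\Gamma_x=\operatorname{Per}Y$ for all $x\in Y^\circ$.
* For all compact $K\subseteq Y^\circ$ and compact $C\subseteq G$, the arrows of $C$ with both ends in $K$ generate an equivalence relation on $K$ with finite classes.

**Lemma 5.2.** *If $Y$ is thin and $Q$ is primitive, then $D$ is a field.*

*Proof.* Take $M,\xi,\delta,C$ as in Lemma 5.1, and let $K$ be the support of $\xi$. Choose an equivalence class $\{y_0,\dots,y_m\}\subseteq K$ and arrows $\gamma_i:y_i\to y_0$. Put
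$$N=\sum_iD\,\gamma_i\xi_{y_i}\subseteq M_{y_0}.$$
This module does not depend on the chosen arrows, because the isotropy group is $\operatorname{Per}Y$. So (5.3) gives $N=\delta N$. By the determinant trick, $(1-a\delta)N=0$ for some $a\in D$. Since $N$ is nonzero and torsion-free, $a\delta=1$. ∎

**Lemma 5.3.** *For $\Lambda$ as in Theorem C(3), every orbit closure $Y$ is thin or branching.*

*Proof.* Put $T=\{x(0):x\in Y\}$. A cylinder $Z(\lambda)$ meets $Y$ exactly when $s(\lambda)\in T$. Say that $u$ *leads to* $w$ if $u\Lambda w\neq\emptyset$.

If $x$ is generic, every vertex of $T$ leads to a vertex on $x$. So any finitely many vertices of $T$ lead to a common vertex of $T$. Call $v\in T$ *terminal* if every vertex of $T$ leads to $v$. A terminal vertex exists when $\Lambda^0$ is finite, so the following cases are exhaustive.

*Case 1: $Y$ has an isolated point.* Every dense orbit contains it. So $Y^\circ$ is a single orbit of isolated points, and its compact subsets are finite. Thus $Y$ is thin.

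*Case 2: $Y$ has no isolated point, and there is a terminal vertex $v$.* Every open set meeting $Y$ contains a cylinder $Z(\lambda)$ that meets $Y$ and has $d(\lambda)\ge(1,\dots,1)$. This is clear in the row-finite case without sources. For $k=1$, it holds because a basic open set is a union of cylinders $Z(\lambda e)$ and at most one further point.

Every $x\in Y\cap Z(v)$ is therefore generic: its orbit meets such a cylinder at $\lambda\nu x$, where $\nu\in s(\lambda)\Lambda v$.

Choose two disjoint such cylinders $Z(\mu),Z(\mu')\subseteq Z(v)$. Extend $\mu,\mu'$ to loops $\rho,\rho'$ at $v$. Then $\alpha=\rho\rho'$ and $\beta=\rho'\rho$ are distinct and have equal degree. Fix $x\in Y\cap Z(v)$. Every infinite concatenation of $\alpha,\beta$ is a limit of points $wx$ with $w$ a finite concatenation. It therefore lies in $Y\cap Z(v)\subseteq Y^\circ$. Thus $Y$ is branching.

*Case 3: $k=1$, and there is no terminal vertex.* Generic paths are infinite, since the last vertex of a finite generic path would be terminal.

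Let $W\subseteq T$ be finite. For each $w\in W$, choose a vertex of $T$ that does not lead to $w$. Let $u\in T$ be a vertex to which all these vertices lead. Then $u$ leads to no vertex of $W$. Every generic path passes through a vertex to which $u$ leads, and from that vertex $W$ is inaccessible. In particular, a generic path visits each vertex only finitely often, so its isotropy is trivial.

Let $K\subseteq Y^\circ$ and $C\subseteq G$ be compact. Choose $N$ such that every $(y,g,x)\in C$ satisfies $\sigma^my=\sigma^nx$ for some $m,n\le N$. The set $W=\{x(i):x\in K,\ i\le N\}$ is finite. For $x\in K$, let $\tau(x)$ be the last time that $x$ visits $W$. By the preceding paragraph and compactness, $\tau$ is bounded on $K$.

The map $x\mapsto\sigma^{\tau(x)}x$ is thus finite-to-one on $K$, since each shift is a local homeomorphism. If an arrow of $C$ has both ends in $K$, those ends have a common shift starting in $W$, so the map takes the same value at both. Hence the equivalence classes are finite, and $Y$ is thin. ∎

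Lemmas 5.2 and 5.3, together with part (1), prove **Theorem C(3)**.

**Corollary 5.4.** *Let $R$ be commutative.*

(a) *$L_R(1,2)$ is primitive if and only if $R$ is a domain whose fraction field is a countably generated $R$-module. This includes every countable domain.*

(b) *If $R$ is a finitely generated algebra over an uncountable field, then for every $\Lambda$ the primitive ideals of $A$ are exactly the $Q(Y,\mathfrak m)$ with $\mathfrak m$ maximal.*

*Proof.* (a) For the graph with one vertex and two loops, $X$ is the only orbit closure. It is branching, $\operatorname{Per}X=0$, and $Q(X,\mathfrak p)=0$ exactly when $\mathfrak p=0$.

(b) If $F$ is countably generated over $D$, it has countable dimension over the uncountable ground field. It is therefore algebraic over that field, so $D$ is a field. Apply Theorem C(1). ∎

## 6. Exel's conjecture: proof of Theorem D

Let $G_2$ be the groupoid of the graph with one vertex and two loops. Write $s_1,s_2$ for the two edge generators. Every isotropy group $\Gamma_x$ is a subgroup of $\mathbb Z$.

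**Over $\mathbb Z$.** The zero ideal of $L_{\mathbb Z}(1,2)$ is primitive by Corollary 5.4. Every simple $\mathbb Z[\Gamma_x]$-module is a finite field. Its induced module is killed by a prime number, so it is not faithful.

**Over a countable field $K$.** The groupoid $G_2\times\mathbb Z$ is the path groupoid of a finite one-vertex $2$-graph. Its $K$-algebra is $L_{K[u^{\pm1}]}(1,2)$, which is primitive by Corollary 5.4. By the Nullstellensatz, every simple $K[\Gamma_x\times\mathbb Z]$-module is finite-dimensional. So a nonzero polynomial in the central element $u$ kills it, and also kills its induced module.

**Over any nonzero commutative ring $R$.** Let $K$ be a residue field of $R$. We use Golod's construction [Go] in the following form.

**Lemma 6.1 (Golod).** *There is an infinite-dimensional graded quotient $B$ of $K\langle a,b\rangle$ whose augmentation ideal $N$ has $N\otimes_KL$ nil for every field extension $L/K$.*

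*Proof.* The Golod–Shafarevich theorem (see [E]) says the following. An algebra with two generators and $r_j$ homogeneous relations of each degree $j\ge2$ is infinite-dimensional if $1-2\theta+\sum r_j\theta^j<0$ for some $0<\theta<1$.

Take $\theta=3/4$. For each $n\geq1$, list the monomials $u_1,\dots,u_h$ of lengths $1,\dots,n$. Choose $m\ge2$ with $(m+1)^h\theta^m<2^{-n-1}$. Impose as relations all coefficients of $(\sum_i z_iu_i)^m$, where the $z_i$ are central indeterminates. There are at most $(m+1)^h$ of them, and each is homogeneous of degree at least $m$.

Thus $\sum r_j\theta^j<1/2$, and $B$ is infinite-dimensional. Specialising the $z_i$ in $L$ proves the nil property. ∎

Let $\Phi$ be the free group of rank two, and put $\mathcal G=G_2\times\Phi$. Its groupoid algebra over $R$ is $L_{R[\Phi]}(1,2)$. The elements $1+a$ and $1+b$ are units that generate $B$. They give a surjection $\pi:R[\Phi]\to B$, and hence a surjection
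$$L_{R[\Phi]}(1,2)\longrightarrow L_B(1,2).$$

Consider the degree-one element $c=as_1+bs_2\in L_B(1,2)$. For a word $w$ of length $n$, we have $s_w^*c^n=w(a,b)$. Since $B$ is infinite-dimensional, $c^n\ne0$ for all $n$.

Suppose $h(1-c)=1$. Comparing homogeneous components gives $h_n=0$ for $n<0$ and $h_n=c^n$ for $n\ge0$. This is impossible, since $h$ has only finitely many nonzero components. So $1-c$ lies in a maximal left ideal. The quotient is a simple module $M$ with $cM\ne0$. Let $\mathfrak P$ be its annihilator in $L_{R[\Phi]}(1,2)$, which is a primitive ideal.

Suppose that $\mathfrak P=\operatorname{Ann}\operatorname{Ind}_xV$ for a simple $R[\Gamma_x\times\Phi]$-module $V$. Since $(\ker\pi)1\subseteq\mathfrak P$, formula (5.1) shows that $\ker\pi$ kills $V$. Thus $V$ is a simple $B[\Gamma_x]$-module.

The image of the central subring $K[\Gamma_x]$ generates a field $L$ inside the division ring $\operatorname{End}_{B[\Gamma_x]}V$. Then $V$ is a simple $B\otimes_KL$-module. The nil ideal $N\otimes_KL$ annihilates it, so $aV=bV=0$.

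Choose lifts $\tilde a,\tilde b\in R[\Phi]$ of $a,b$. By (5.1), $\tilde as_1+\tilde bs_2$ annihilates $\operatorname{Ind}_xV$, so it lies in $\mathfrak P$. This contradicts $cM\ne0$. Hence $\mathfrak P$ is not induced from any simple isotropy module. ∎
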